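\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A short proof of the law of large numbers for\\
random walks in cone-mixing\\ dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avena, den Hollander and Redig proved that a random walk driven by a cone-mixing
interacting particle system has an almost surely constant speed. We give a short
proof of their theorem. By splitting according to whether or not the walk stands
still during one initial time interval, we obtain a contraction inequality, which
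shows that the initial configuration changes the mean displacement at time $t$ by
only $o(t)$. The strong law for martingale differences then yields the speed. No
regeneration times, couplings, invariant measures for the environment process or
ergodic theorems are needed.

The same proof works in every dimension and for all local jump rates of finite range.
\end{abstract}


\section{Introduction and main result}
\label{S1}

Section~\ref{S1} recalls the model and the cone-mixing condition of Avena,
den Hollander and Redig~\cite{AHR}, states their law of large numbers (LLN), and
compares the present argument with earlier ones. Section~\ref{S2} contains the
complete proof. Section~\ref{S3} carries it over to higher dimensions and to
general local jump rates.


\subsection{Model}
\label{S1.1}

The environment is a time-homogeneous Markov process $\xi=(\xi_t)_{t\geq 0}$ with
c\`adl\`ag paths in $\Omega=\{0,1\}^\Z$. Site $x$ is called occupied at time $t$ if
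$\xi_t(x)=1$, and vacant otherwise. We write $P^\eta$ for the law of $\xi$ started
from $\eta\in\Omega$, and $(S(t)f)(\eta)=E^\eta[f(\xi_t)]$ for its semigroup on
bounded measurable functions. Spatial shifts are denoted by
$(\tau_x\eta)(y)=\eta(x+y)$. Fix a probability measure $\mu$ on $\Omega$, put
$P^\mu=\int P^\eta\,\mu(\mathrm{d}\eta)$, and suppose that
\begin{equation}
\label{stat}
P^\mu \text{ is invariant under shifts in space and in time.}
\end{equation}

Let $\alpha,\beta\geq 0$ be such that $\lambda=\alpha+\beta>0$. Given $\xi$, the walk
$X=(X_t)_{t\geq 0}$ starts at $0$ and makes the jumps
\begin{equation}
\label{rates}
\begin{aligned}
&x\to x+1 \quad\text{at rate}\quad \alpha\,\xi_t(x)+\beta\,[1-\xi_t(x)],\\
&x\to x-1 \quad\text{at rate}\quad \beta\,\xi_t(x)+\alpha\,[1-\xi_t(x)].
\end{aligned}
\end{equation}
The joint (annealed) law of $\xi$ and $X$, with $\xi$ drawn from $P^\mu$, is denoted
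by $\PP$, and the corresponding expectation by $\EE$.


\subsection{Cone-mixing and law of large numbers}
\label{S1.2}

For $\theta\in(0,\tfrac12\pi)$ and $t\geq 0$, consider the upward cone with tip $(0,t)$,
\begin{equation}
\label{cone}
C_t^\theta=\big\{(x,s)\in\Z\times[t,\infty)\colon\,|x|\leq (s-t)\tan\theta\big\}.
\end{equation}
Put $\cF_0=\sigma(\xi_0)$ and $\cF_t^\theta=\sigma\{\xi_s(x)\colon\,(x,s)\in C_t^\theta\}$,
and let
\begin{equation}
\label{Phi}
\Phi_\theta(t)=\sup\big\{|P^\mu(B\mid A)-P^\mu(B)|\colon\,
A\in\cF_0,\ P^\mu(A)>0,\ B\in\cF_t^\theta\big\}.
\end{equation}

\begin{definition}[\cite{AHR}]
$P^\mu$ is called cone-mixing if $\lim_{t\to\infty}\Phi_\theta(t)=0$ for every
$\theta\in(0,\tfrac12\pi)$.
\end{definition}

\begin{theorem}
\label{LLN}
Assume \eqref{stat}. Suppose that $P^\mu$ is cone-mixing, or merely that
$\lim_{t\to\infty}\Phi_\theta(t)=0$ for one angle $\theta$ with $\tan\theta>\lambda$.
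Then there is a constant $v\in\R$ such that
\begin{equation}
\lim_{t\to\infty} X_t/t=v \qquad \PP\text{-a.s.}
\end{equation}
\end{theorem}

\noindent
This contains the main theorem of \cite{AHR}. There it is also assumed that $P^\mu$
is ergodic and that $0<\beta<\alpha$; we use neither assumption. The series expansion
of $v$ for small drifts, which is the other result of \cite{AHR}, is not discussed here.


\subsection{Discussion}
\label{S1.3}

Two routes to the LLN under cone-mixing have been followed in the literature.

\medskip\noindent
(1) \emph{Approximate regeneration.} The proof in \cite{AHR} adapts a scheme of
Comets and Zeitouni~\cite{CZ}. It cuts a discrete-time walk at the ends of long
stretches during which the environment is ignored, bounds the moments of the gaps,
couples the pieces to an i.i.d.\ sequence, estimates the coupling errors, and finally
passes to continuous time. Den Hollander, dos Santos and Sidoravicius~\cite{HSS}
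extended the scheme to non-elliptic walks.

\medskip\noindent
(2) \emph{A stationary law for the environment seen from the walk.} Bethuelsen and
V\"ollering~\cite{BV16} construct such a law and prove that it is ergodic. Their
later paper \cite{BV23} has the simplest earlier proof that we know of. It shows by
a coupling that the sequence of steps and local observations of the walk is uniformly
mixing, extracts a stationary Ces\`aro limit, proves that this limit is tail trivial
and agrees with the original law on tail events, and deduces the LLN. Both papers
are set in discrete time. They need only a weaker form of cone-mixing, and they
obtain more than the LLN.

\medskip
Other proofs of a LLN require a rate of mixing \cite{RV,BHT} or an attractive
environment \cite{BH}, and so do not cover Theorem~\ref{LLN}.

The proof below builds neither a regeneration structure nor a stationary law. It
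follows one number $\Delta_t$, the largest effect that the initial configuration can
have on the mean of $X_t$. With probability $p=\mathrm{e}^{-\lambda L}$ the walk
stands still up to time $L$, and cone-mixing then removes most of this effect. If
the walk does move, we simply bound the effect by $\Delta_t$ again. Hence
$\delta=\limsup_{t\to\infty}\Delta_t/t$ satisfies
\[
\delta\leq p\,\varepsilon_L+(1-p)\,\delta,
\qquad\text{where } \lim_{L\to\infty}\varepsilon_L=0.
\]
The factor $p$ cancels, and so $\delta=0$. Because of this cancellation we never have
to wait until a long pause actually occurs.

Several ingredients are borrowed. The idea of letting the environment mix while the
walk ignores it comes from \cite{CZ,AHR}. Bounding a worst-case dependence on the
initial configuration by an error term plus a fraction of itself is a Doeblin-type
argument. The closest precedent for our use of it is Redig and
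V\"ollering~\cite[Section~3]{RV}, who restart a coupling of two walks under an
integrability condition on the rate of mixing. The null-set observation \eqref{null}
and the passage from approximate speeds to a true speed also appear in \cite{HSS}.
The martingale step is in the spirit of Breiman's strong law for Markov
chains~\cite{Br}. What we have not found in earlier work is inequality
\eqref{contract}, which needs no rate of mixing, and the resulting proof of the LLN.


\section{Proof of Theorem~\ref{LLN}}
\label{S2}

There are four steps. In Section~\ref{S2.1} we construct the walk from a Poisson clock
and define $\Delta_t$. In Section~\ref{S2.2} we use cone-mixing to estimate the effect
of a pause. In Section~\ref{S2.3} we deduce that $\Delta_t=o(t)$, and in
Section~\ref{S2.4} we conclude. Beyond the Markov property, we rely only on the LLN
for the Poisson process and on the following standard fact (martingale convergence in
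$L^2$ combined with Kronecker's lemma; see Williams~\cite[Chapter~12]{Wi}):
\begin{equation}
\label{mart}
\begin{gathered}
\text{if $(D_k)_{k\geq 0}$ are martingale differences with }
\sup\nolimits_k\EE[D_k^2]<\infty,\\
\text{then } n^{-1}(D_0+\dots+D_{n-1})\to 0 \text{ a.s.}
\end{gathered}
\end{equation}


\subsection{The mean displacement}
\label{S2.1}

Let $N=(N_t)_{t\geq 0}$ be a Poisson process of rate $\lambda$, with ring times
$\chi_1<\chi_2<\dots$. Attach to the $k$-th ring an independent sign $\sigma_k$, equal
to $+1$ with probability $\alpha/\lambda$ and to $-1$ otherwise. We call this marked
process the \emph{clock}, and take it independent of $\xi$. Let $X$ move only at the
rings, jumping at time $\chi_k$ from its current site $x$ to
$x+\sigma_k\,[2\xi_{\chi_k}(x)-1]$. This realizes the rates \eqref{rates}, and
\begin{equation}
\label{dom}
|X_t-X_s|\leq N_t-N_s,\qquad 0\leq s\leq t.
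\end{equation}

Let $f_t(\eta)$ be the mean of $X_t$ when $\xi$ has law $P^\eta$, and define
\begin{equation}
\label{defs}
m_t=\EE[X_t],\qquad g_t=f_t-m_t,\qquad \Delta_t=\|g_t\|,
\end{equation}
where $\|\cdot\|$ is the norm of $L^\infty(\mu)$. By \eqref{dom}, $|m_t|\leq\lambda t$
and $\Delta_t\leq 2\lambda t$.

Let $\zeta_s=\tau_{X_s}\xi_s$ be the environment seen from the walk, and let $\cG_s$ be
generated by $\xi$ and the clock up to time $s$. For each $x\in\Z$, the process
$(\tau_x\xi_{s+u})_{u\geq 0}$ has law $P^\mu$ by \eqref{stat}. By the Markov property,
its conditional law given $\cG_s$ is therefore $P^{\tau_x\xi_s}$. On $\{X_s=x\}$, the
increments of $X$ after time $s$ are built from this process and from the clock after
time $s$, which is independent of $\xi$ and $\cG_s$. Hence
\begin{equation}
\label{markov}
\EE[X_{s+t}-X_s\mid\cG_s]=f_t(\zeta_s)=m_t+g_t(\zeta_s)\qquad\text{a.s.}
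\end{equation}
Moreover, $\zeta_s$ is one of the countably many configurations $\tau_x\xi_s$, each of
which has law $\mu$. So it a.s.\ avoids any given $\mu$-null set, and in particular
\begin{equation}
\label{null}
|g_t(\zeta_s)|\leq\Delta_t\qquad\text{a.s.}
\end{equation}


\subsection{The effect of a pause}
\label{S2.2}

The next lemma is the only place where mixing is used.

\begin{lemma}
\label{pause}
Put $\varepsilon_L=\limsup_{t\to\infty}\|S(L)g_t\|/t$. Then
$\lim_{L\to\infty}\varepsilon_L=0$.
\end{lemma}

\begin{proof}
Take $\theta$ such that $K=\tan\theta>\lambda$ and $\Phi_\theta(t)\to 0$, and let
\[
H_L=\big\{N_s\leq K(s+\tfrac12L)\ \text{ for all } s\geq 0\big\}.
\]
Since $N_s/s\to\lambda<K$, we have $\sup_s(N_s-Ks)<\infty$ a.s. Hence $\PP(H_L)\to 1$
as $L\to\infty$.

Let $X'$ be the walk built from the same clock and the delayed environment
$(\xi_{L+s})_{s\geq 0}$. By \eqref{stat} and the Markov property of $\xi$,
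\begin{equation}
\label{delay}
\EE[X'_t]=m_t,\qquad \EE[X'_t\mid\xi_0]-m_t=(S(L)g_t)(\xi_0).
\end{equation}
Fix $A\in\cF_0$ with $P^\mu(A)>0$, and freeze the clock. Then $X'_t$ is a function of
$\xi$ with values in $[-N_t,N_t]$, and it depends only on the variables
$\xi_{L+\chi_k}(x)$ with $|x|<k=N_{\chi_k}$, $k\in\N$. If the clock is in $H_L$, then
all these points $(x,L+\chi_k)$ lie in $C^\theta_{L/2}$, so that by \eqref{Phi} the
means of $X'_t$ under $P^\mu(\,\cdot\mid A)$ and $P^\mu$ differ by at most
$2N_t\Phi_\theta(\tfrac12L)$. For any other clock they differ by at most $2N_t$.
Averaging over the clock gives
\begin{equation}
\label{est}
\big|\EE[X'_t\mid A]-m_t\big|
\leq 2\lambda t\,\Phi_\theta(\tfrac12L)+2\,\EE\big[N_t\,1_{H_L^c}\big].
\end{equation}
As $A$ is arbitrary, \eqref{delay} shows that the right-hand side is also a bound for
$\|S(L)g_t\|$. Since $N_t/t\to\lambda$ in $L^1$, we obtain
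$\varepsilon_L\leq 2\lambda\,[\Phi_\theta(\tfrac12L)+\PP(H_L^c)]$, which tends to $0$.
\end{proof}


\subsection{A contraction inequality}
\label{S2.3}

\begin{lemma}
\label{sublinear}
$\lim_{t\to\infty}\Delta_t/t=0$.
\end{lemma}

\begin{proof}
Fix $L>0$. Taking $s=L$ in \eqref{markov} and conditioning on $\xi_0$, we get
\[
g_{L+t}(\xi_0)=\EE[X_L\mid\xi_0]+(m_t-m_{L+t})+\EE[g_t(\zeta_L)\mid\xi_0].
\]
By \eqref{dom}, each of the first two terms on the right is at most $\lambda L$ in
absolute value. We split the third according to whether or not $N_L=0$. This event is
independent of $\xi$, has probability $p=\mathrm{e}^{-\lambda L}>0$, and forces
$\zeta_L=\xi_L$. Thus
\[
\EE[g_t(\zeta_L)\mid\xi_0]
=p\,(S(L)g_t)(\xi_0)+\EE\big[g_t(\zeta_L)\,1_{\{N_L>0\}}\mid\xi_0\big].
\]
By \eqref{null}, the last term is at most $(1-p)\Delta_t$ in absolute value. Therefore
\begin{equation}
\label{contract}
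\Delta_{L+t}\leq 2\lambda L+p\,\|S(L)g_t\|+(1-p)\,\Delta_t.
\end{equation}
Let $\delta=\limsup_{t\to\infty}\Delta_t/t\leq 2\lambda$. Dividing \eqref{contract} by
$t$ and letting $t\to\infty$ with $L$ fixed, we find
$\delta\leq p\,\varepsilon_L+(1-p)\,\delta$, that is, $\delta\leq\varepsilon_L$. Now let
$L\to\infty$ and apply Lemma~\ref{pause}.
\end{proof}


\subsection{LLN for $X$}
\label{S2.4}

\begin{proof}[Proof of Theorem~\ref{LLN}]
Fix $T\in\N$. By \eqref{markov} and \eqref{dom}, the variables
\[
D_k=X_{(k+1)T}-X_{kT}-f_T(\zeta_{kT}),\qquad k\geq 0,
\]
are martingale differences with $\EE[D_k^2]\leq\EE[N_T^2]$. In the identity
\[
X_{nT}-n\,m_T=\sum_{k=0}^{n-1}D_k+\sum_{k=0}^{n-1}g_T(\zeta_{kT}),
\]
the first sum is a.s.\ $o(n)$ by \eqref{mart}, and the second is a.s.\ at most
$n\Delta_T$ in absolute value by \eqref{null}. Between times $nT$ and $(n+1)T$ the walk
moves by at most $N_{(n+1)T}-N_{nT}$, which is a.s.\ $o(n)$. Hence, almost surely,
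\begin{equation}
\label{approx}
\limsup_{t\to\infty}\left|\frac{X_t}{t}-\frac{m_T}{T}\right|\leq\frac{\Delta_T}{T}
\qquad\text{for all } T\in\N.
\end{equation}
The deterministic sequence $m_T/T$ is bounded, so it converges to some $v\in\R$ along a
subsequence. Letting $T\to\infty$ along this subsequence in \eqref{approx} and using
Lemma~\ref{sublinear}, we conclude that $X_t/t\to v$ a.s.
\end{proof}


\section{Higher dimensions and general rates}
\label{S3}

It is remarked in \cite{AHR} that the LLN extends to $\Z^d$ and to local rates of finite
range whose sum does not depend on the environment; see \cite{HSS} for more general
walks. The proof in Section~\ref{S2} covers this extension, without the condition on
the sum.

Let $\Omega=\{0,1\}^{\Z^d}$, and read $|\cdot|$ in \eqref{cone} as the Euclidean norm on
$\Z^d$. Fix $R\geq 1$. For $0<|z|\leq R$, let the walk jump from $x$ to $x+z$ at rate
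$c(z,\tau_x\xi_t)\geq 0$, where $c(z,\eta)$ depends only on $(\eta(y))_{|y|\leq R}$.
Choose $\lambda>0$ such that $\sum_z c(z,\eta)\leq\lambda$ for all $\eta$.

\begin{theorem}
Assume \eqref{stat}, and suppose that $\lim_{t\to\infty}\Phi_\theta(t)=0$ for one angle
$\theta$ with $\tan\theta>R\lambda$. Then $X_t/t$ converges $\PP$-a.s.\ to a constant
vector in $\R^d$.
\end{theorem}

\begin{proof}
Mark the rings of the clock with independent uniform variables instead of signs. At the
$k$-th ring, use the mark to let the walk jump from $x$ to $x+z$ with probability
$c(z,\tau_x\xi_{\chi_k})/\lambda$, and stay at $x$ with the remaining probability. Then
\eqref{dom} holds with an extra factor $R$, and at the $k$-th ring the walk reads only
sites $y$ with $|y|\leq Rk$. Replace $N_s$ by $RN_s$ in the definition of $H_L$. The
argument of Section~\ref{S2} now applies to each coordinate of $X$, with every bound
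derived from \eqref{dom} multiplied by $R$ (or by $R^2$, for second moments) and with
$p=\mathrm{e}^{-\lambda L}$ unchanged.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AHR}
L.\ Avena, F.\ den Hollander and F.\ Redig,
Law of large numbers for a class of random walks in dynamic random environments,
Electron.\ J.\ Probab.\ 16 (2011) 587--617. arXiv:0911.2385.

\bibitem{BH}
S.A.\ Bethuelsen and M.\ Heydenreich,
Law of large numbers for random walks on attractive spin-flip dynamics,
arXiv:1411.3581.

\bibitem{BV16}
S.A.\ Bethuelsen and F.\ V\"ollering,
Absolute continuity and weak uniform mixing of random walk in dynamic random environment,
Electron.\ J.\ Probab.\ 21 (2016). arXiv:1601.07710.

\bibitem{BV23}
S.A.\ Bethuelsen and F.\ V\"ollering,
Limit laws for random walks in a dynamic path-cone mixing random environment,
arXiv:2303.06756.

\bibitem{BHT}
O.\ Blondel, M.R.\ Hil\'ario and A.\ Teixeira,
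Random walks on dynamical random environments with nonuniform mixing,
Ann.\ Probab.\ 48 (2020) 2014--2051. arXiv:1805.09750.

\bibitem{Br}
L.\ Breiman,
The strong law of large numbers for a class of Markov chains,
Ann.\ Math.\ Statist.\ 31 (1960) 801--803.

\bibitem{CZ}
F.\ Comets and O.\ Zeitouni,
A law of large numbers for random walks in random mixing environments,
Ann.\ Probab.\ 32 (2004) 880--914.

\bibitem{HSS}
F.\ den Hollander, R.\ dos Santos and V.\ Sidoravicius,
Law of large numbers for non-elliptic random walks in dynamic random environments,
Stochastic Process.\ Appl.\ 123 (2013) 156--190. arXiv:1103.2805.

\bibitem{RV}
F.\ Redig and F.\ V\"ollering,
Limit theorems for random walks in dynamic random environment,
arXiv:1106.4181.

\bibitem{Wi}
D.\ Williams,
\emph{Probability with Martingales},
Cambridge University Press, Cambridge, 1991.

\end{thebibliography}

\end{document}
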